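\documentclass[12pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\type}{\!:\!}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\PD}{\mathrm{PDiff}}
\newcommand{\den}[1]{[\![ #1 ]\!]}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A short proof of completeness for the equational theory of partial differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Plotkin's theorem that the usual rules of partial differentiation are complete, even for interpretations by natural numbers and natural number polynomials. The proof maps a subring of the reals onto the ring of expressions modulo provable equality. An expression can then be recovered, up to provable equality, from a single real value, and no analysis of when two canonical forms are equal is needed.
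\end{abstract}

\section{Introduction}

Partial differentiation binds a variable, so its laws are naturally stated in second-order equational logic~\cite{FH10,FM10}, which has binding operators and function variables. One can then ask whether the familiar laws account for all the valid equations. Plotkin~\cite{Plo20} showed that they do. Four axioms, added to ring theory and the arithmetic of constants, prove every equation that holds when variables range over natural numbers and function variables over polynomials with natural number coefficients. Fiore and Szamozvancev~\cite{FS22} have since formalised the syntax and axioms in Agda, and Plotkin~\cite{Plo21} has announced a similar theorem for forward differentiation. We know of no proof of the completeness theorem other than the original one.

That proof first reduces expressions to canonical forms, in which only function variables are differentiated. Most of the remaining work goes into telling canonical forms apart. Equivalence relations are defined on atomic expressions and on canonical forms, the latter by way of an associated \emph{node polynomial}. A finite set of canonical forms is saturated, its node polynomials are separated at a point, and the resulting values are assembled into Hermite interpolation problems. These are checked to be consistent and are solved by a theorem of Severi~\cite{Sev21}. A second canonicalisation and a second separation then lead from the reals to the natural numbers.

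Here we avoid comparing canonical forms at all. An equation mentions only finitely many constants, so we may suppose that the ring $T$ of expressions modulo provable equality is countable. We can then name the elements of $T$ by algebraically independent reals. Sending each name to the element it names defines a homomorphism $q$ from a subring of $\R$ onto $T$. Any operations on $T$ lift along $q$, and when a canonical form is evaluated using the lifted operations, $q$ sends its value back to its class. Thus forms with the same value are provably equal. This one observation takes the place of the two equivalence relations, the node polynomials, saturation, the consistency check, and both separation arguments. Apart from its ring structure and operations, all it uses about $T$ is that $T$ is countable.

The idea of mapping part of a standard model onto a term model comes from Friedman's completeness theorem for the typed $\lambda$-calculus~\cite{Fri75}. Algebraically independent numbers have also appeared in completeness proofs before, for example in Selinger's for dagger compact closed categories~\cite{Sel12}. From Plotkin we keep the canonical forms, the use of Hermite interpolation, and the idea of treating coefficients as indeterminates. We do not, however, assume any result of~\cite{Plo20}, nor Severi's theorem: the interpolating polynomial is written down explicitly, by the classical Chinese remainder construction.

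Lemmas~\ref{rules}--\ref{canon} supply the derived rules, soundness, and canonical forms. Lemma~\ref{readback} is the observation just described. Lemmas~\ref{interp} and~\ref{dense} pass to real polynomials and then to natural number ones, and Theorem~\ref{complete} is completeness. We allow the constants to come from any subring of $\R$, and so obtain the real, rational, and integer versions of the theorem together.

\section{Axiomatisation of partial differentiation}

We recall the theory of~\cite{Plo20}. Fix a subring $K$ of $\R$ containing $1$; the principal case is $K = \R$. There is a countably infinite supply of variables $x,y,\ldots$ and, for each $n \geq 0$, of function variables $f \type n$ of arity $n$. The expressions are given by
\[ e \;::=\; r \;\; (r \in K) \;\mid\; x \;\mid\; e_1 + e_2 \;\mid\; e_1e_2 \;\mid\; f(e_1,\ldots,e_n) \;\; (f \type n) \;\mid\; \PD(x.\,e_1,e_2) \]
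The last stands for the derivative of $x \mapsto e_1$ at the point $e_2$; it binds $x$ in $e_1$ only. We write $\equiv$ for identity of expressions up to the names of bound variables, and $\FV(e)$ for the set of free variables of $e$.

There are two kinds of substitution, both avoiding capture. The first, $e[\vec u/\vec y\,]$, simultaneously puts expressions $u_1,\ldots,u_n$ for distinct variables $y_1,\ldots,y_n$. The second, $e[(\vec y).\,d/f]$, puts an \emph{abstract} $(\vec y).\,d$, in which the $y_i$ are bound, for $f \type n$: working from the inside out, it replaces each application $f(\vec u)$ in $e$ by $d[\vec u/\vec y\,]$. We abbreviate $\PD(x.\,e,x)$ to $\partial_x e$, and note that
\begin{align}
\PD(x.\,e,u) &\equiv (\partial_x e)[u/x] \label{eval}\\
\partial_x(e[\vec u/\vec y\,]) &\equiv (\partial_x e)[\vec u/\vec y\,] \qquad (x \neq y_i \text{ and } x \notin \FV(u_i), \text{ for all } i) \label{pass}
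\end{align}

The axioms are the commutative ring laws, with negation given by multiplication by $-1$, the tables for adding and multiplying constants, and:
\begin{gather}
\partial_x(x+y) = 1 \tag{A1}\\
\partial_x(yx) = y \tag{A2}\\
\begin{aligned}
\partial_x f(g_0(x),g_1(x)) = {} & \PD(x_0.\,f(x_0,g_1(x)),\,g_0(x)) \cdot \partial_x g_0(x)\\
 & + \PD(x_1.\,f(g_0(x),x_1),\,g_1(x)) \cdot \partial_x g_1(x)
\end{aligned} \tag{A3}\\
\partial_y\partial_x f(x,y) = \partial_x\partial_y f(x,y) \tag{A4}
\end{gather}
Provable equality, $\vdash e = e'$, is the least equivalence relation that contains the axioms, is a congruence for all the constructs (including both arguments of $\PD$), and is closed under both kinds of substitution. Several abstracts may be substituted at once, by first renaming the function variables concerned to fresh ones. By congruence, if $\vdash u_i = u'_i$ for all $i$, then $\vdash e[\vec u/\vec y\,] = e[\vec u\,'/\vec y\,]$.

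\begin{lemma} \label{rules} Let $e$ be any expression.
\begin{enumerate}
\item We have $\vdash \partial_x x = 1$, and $\vdash \partial_x e = 0$ if $x \notin \FV(e)$.
\item We have $\vdash \partial_y\partial_x e = \partial_x\partial_y e$.
\item Let $\sigma = [u_1/y_1,\ldots,u_n/y_n]$, where $x,y_1,\ldots,y_n$ are distinct and no $y_i$ is free in any $u_j$. Then
\[ \vdash \partial_x(e\sigma) \;=\; (\partial_x e)\sigma + \sum_{i=1}^n (\partial_{y_i}e)\sigma \cdot \partial_x u_i \]
\end{enumerate}
\end{lemma}
\begin{proof} We take the bound variables $x_0,x_1$ of (A3) to be fresh.
\begin{enumerate}
\item Putting $0$ for $y$ in (A1) and (A2) gives $\vdash \partial_x x = 1$ and $\vdash \partial_x 0 = 0$. Now, in (A3), put $(x_0,x_1).\,e$ for $f$ and $(x).\,0$ for $g_0$ and $g_1$. As $x \notin \FV(e)$, the left side becomes $\partial_x e$, while each summand on the right has the factor $\partial_x 0$.

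\item For distinct $x$ and $y$, put $(x,y).\,e$ for $f$ in (A4).

\item The case $n = 0$ is trivial. For $n = 1$, put $(x,y_1).\,e$ for $f$, $(x).\,x$ for $g_0$, and $(x).\,u_1$ for $g_1$ in (A3). This gives
\[ \vdash \partial_x(e\sigma) = \PD(x_0.\,e[x_0/x,u_1/y_1],\,x) \cdot \partial_x x + \PD(x_1.\,e[x_1/y_1],\,u_1) \cdot \partial_x u_1 \]
The two $\PD$ expressions displayed are $(\partial_x e)\sigma$ and $(\partial_{y_1}e)\sigma$, and $\vdash \partial_x x = 1$.

For $n > 1$, write $\sigma$ as $\tau = [u_1/y_1,\ldots,u_{n-1}/y_{n-1}]$ followed by $\pi = [u_n/y_n]$. The case $n = 1$, applied to $e\tau$, gives
\[ \vdash \partial_x(e\sigma) = (\partial_x(e\tau))\pi + (\partial_{y_n}(e\tau))\pi \cdot \partial_x u_n \]
By (\ref{pass}), the second summand is $(\partial_{y_n}e)\sigma \cdot \partial_x u_n$. The first yields the remaining terms by induction, since $\pi$ leaves each $\partial_x u_i$ unchanged. \qedhere
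\end{enumerate}
\end{proof}

\section{Semantics}

An \emph{environment} $\rho$ assigns a real to each variable, and a \emph{function environment} $\varphi$ assigns a smooth function $\R^n \to \R$ to each $f \type n$. The denotation $\den{e}\varphi\rho \in \R$ is defined by reading constants, sums, and products as themselves, $x$ as $\rho(x)$, and $f$ as $\varphi(f)$, and by setting
\[ \den{\PD(x.\,e,u)}\varphi\rho = h'(\den{u}\varphi\rho) \qquad \text{where } h(a) = \den{e}\varphi\rho[a/x] \]
Here $\rho[a/x]$ is $\rho$ with its value at $x$ changed to $a$. The derivative exists because, by a simultaneous induction, $\den{e}\varphi\rho$ is, for fixed $\varphi$, a smooth function of the finitely many $\rho(x)$ with $x \in \FV(e)$. Note that $\partial_x$ is interpreted as partial differentiation in the coordinate $\rho(x)$.

We write $\models e = e'$ if $\den{e}\varphi\rho = \den{e'}\varphi\rho$ for all $\varphi$ and $\rho$. We call $\varphi$ \emph{polynomial} if every $\varphi(f)$ is a real polynomial function. We write $\models_{\N} e = e'$ if the two denotations agree whenever every $\varphi(f)$ is a polynomial with coefficients in $\N$ and every $\rho(x)$ is in $\N$.

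\begin{lemma}[Soundness] \label{sound} If $\vdash e = e'$ then $\models e = e'$.
\end{lemma}
\begin{proof}
The axioms are true of smooth functions, (A3) being the chain rule and (A4) the symmetry of second derivatives. As $\models$ quantifies over all environments, it is a congruence. It is closed under substitution because
\begin{align}
\den{e[\vec u/\vec y\,]}\varphi\rho &= \den{e}\varphi\rho[\den{u_1}\varphi\rho/y_1,\ldots,\den{u_n}\varphi\rho/y_n] \label{semsub}\\
\den{e[(\vec y).\,d/f]}\varphi\rho &= \den{e}\varphi[h/f]\rho \qquad \text{where } h(\vec a) = \den{d}\varphi\rho[\vec a/\vec y\,] \notag
\end{align}
Both identities follow by induction on $e$, the second using the first at applications of $f$. In the case of $\PD$ one takes the bound variable fresh, so that varying its value changes neither the $\den{u_i}\varphi\rho$ nor $h$.
\end{proof}

\section{Canonical forms}

For $f \type n$ and a multi-index $\alpha \in \N^n$, set
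\[ f_\alpha(u_1,\ldots,u_n) \;\equiv\; \bigl(\partial_{y_1}^{\alpha_1}\cdots\partial_{y_n}^{\alpha_n} f(y_1,\ldots,y_n)\bigr)[\vec u/\vec y\,] \]
The choice of distinct variables $y_i$ is immaterial. The operation $f_\alpha$ commutes with substitution for variables and respects provable equality, and for $\alpha = 0$ it is just application of $f$. Writing $D^\alpha$ for the usual iterated partial derivative, we have, by (\ref{semsub}):
\begin{equation} \label{jet}
\den{f_\alpha(u_1,\ldots,u_n)}\varphi\rho = (D^\alpha\varphi(f))(\den{u_1}\varphi\rho,\ldots,\den{u_n}\varphi\rho)
\end{equation}

The \emph{canonical forms} are the first-order terms
\[ c \;::=\; r \;\; (r \in K) \;\mid\; x \;\mid\; c_1 + c_2 \;\mid\; c_1c_2 \;\mid\; f_\alpha(c_1,\ldots,c_n) \]
When speaking of their subterms, or arguing by induction on them, we treat each $f_\alpha$ as a single function symbol. Otherwise a canonical form stands for the expression it abbreviates.

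\begin{lemma}[Canonicalisation] \label{canon} Every expression is provably equal to a canonical form.
\end{lemma}
\begin{proof}
Call an expression \emph{reducible} if it is provably equal to a canonical form. Constants and variables are reducible. The reducible expressions are closed under sums, products, the $f_\alpha$, and substitution into one another, since the canonical forms are. It remains to show closure under $\PD$, and for that, by (\ref{eval}), it is enough that $\partial_x c$ be reducible for every canonical form $c$.

We use induction on $c$. Part (1) of Lemma~\ref{rules} covers constants and variables. Any other $c$ is $b[c_1/y_1,\ldots,c_n/y_n]$, where the $c_i$ are its immediate subterms, the $y_i$ are fresh, and $b$ is one of
\[ y_1 + y_2 \qquad\qquad y_1y_2 \qquad\qquad f_\alpha(y_1,\ldots,y_n) \]
In the first two cases $\partial_{y_i}b$ is provably $1$ or $y_{3-i}$, respectively, by (A1), (A2), and the commutative laws. In the third it is provably $f_\beta(y_1,\ldots,y_n)$, by part (2) of Lemma~\ref{rules}, where $\beta$ is $\alpha$ with its $i$th entry increased by $1$. Also $\vdash \partial_x b = 0$, and the $\partial_x c_i$ are reducible by induction. So $\partial_x c$ is reducible, by part (3) of Lemma~\ref{rules}.
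\end{proof}

\section{Completeness}

We begin by forgetting that the $f_\alpha$ have anything to do with derivatives. A \emph{loose interpretation} $I$ assigns a real $I(x)$ to each variable and an arbitrary function $I(f_\alpha)\colon \R^n \to \R$ to each $n$-ary symbol $f_\alpha$. These functions need not be continuous, or related to one another. Reading constants, sums, and products as themselves, we obtain a value $I(c) \in \R$ for each canonical form $c$.

\begin{lemma} \label{readback} If $K$ is countable, there is a loose interpretation $I$ such that, for all canonical forms $c$ and $c'$,
\[ I(c) = I(c') \;\implies\; {} \vdash c = c' \]
\end{lemma}
\begin{proof}
Let $T$ be the set of classes $[e]$ of expressions under provable equality. It is a countable commutative ring, $r \mapsto [r]$ is a homomorphism $K \to T$, and each $f_\alpha$ induces an operation on $T$.

Choose reals $\theta_t$, one for each $t \in T$, algebraically independent over $K$. They can be chosen one after another, as only countably many reals are algebraic over a countable subring. The subring $R = K[\theta_t : t \in T]$ of $\R$ is then a polynomial ring on the $\theta_t$, so there is a ring homomorphism $q\colon R \to T$ with $q(r) = [r]$ for $r \in K$, and $q(\theta_t) = t$. Set
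\[ I(x) = \theta_{[x]} \qquad\qquad I(f_\alpha)(a_1,\ldots,a_n) = \theta_{f_\alpha(q(a_1),\ldots,q(a_n))} \quad (a_1,\ldots,a_n \in R) \]
and let $I(f_\alpha)$ be $0$ outside $R^n$. Then $R$ is closed under $I(f_\alpha)$, and $q$ carries $I(f_\alpha)$ to $f_\alpha$, just as it carries sums to sums and products to products. By induction on $c$ we therefore have $I(c) \in R$ and
\[ q(I(c)) = [c] \]
So $I(c) = I(c')$ implies $[c] = [c']$.
\end{proof}

Evaluating a canonical form consults the $I(f_\alpha)$ only finitely often, and finitely many values can be matched by the derivatives of polynomials:

\begin{lemma} \label{interp} For any loose interpretation $I$ and canonical forms $c$ and $c'$, there are a polynomial function environment $\varphi$ and an environment $\rho$ with $\den{c}\varphi\rho = I(c)$ and $\den{c'}\varphi\rho = I(c')$.
\end{lemma}
\begin{proof}
Put $\rho(x) = I(x)$. Choose $N \geq 1$ greater than the order $|\alpha|$ of every symbol $f_\alpha$ in $c$ or $c'$. Given $f \type n$, let $S \subseteq \R^n$ be the finite set of points $(I(c_1),\ldots,I(c_n))$ such that some $f_\alpha(c_1,\ldots,c_n)$ is a subterm of $c$ or $c'$. For $a \in S$, define polynomials in $X = (X_1,\ldots,X_n)$, using multi-index notation and the Euclidean norm, by
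\[ P_a = \sum_{|\alpha| < N} I(f_\alpha)(a)\,\frac{(X-a)^\alpha}{\alpha!}
\qquad\qquad
E_a = \prod_{b \in S \setminus \{a\}} \left(1 - \frac{\|X-a\|^{2N}}{\|b-a\|^{2N}}\right)^{\!N} \]
and put $\varphi(f) = \sum_{a \in S} E_aP_a$.

Call a polynomial \emph{flat} at a point if all its derivatives of orders $0,\ldots,N-1$ vanish there. The polynomials flat at a point form an ideal, which contains the $N$th power of any polynomial vanishing at that point. So $E_a$ is flat at every $b \in S \setminus \{a\}$, and $E_a - 1$, being a multiple of $(\|X-a\|^2)^N$, is flat at $a$. Hence $\varphi(f) - P_a$ is flat at $a$, which says that
\[ (D^\alpha\varphi(f))(a) = I(f_\alpha)(a) \qquad (a \in S,\ |\alpha| < N) \]
By this and (\ref{jet}), induction gives $\den{d}\varphi\rho = I(d)$ for every subterm $d$ of $c$ or $c'$.
\end{proof}

\begin{lemma} \label{dense} If $c$ and $c'$ are canonical forms with $\models_{\N} c = c'$, then $\den{c}\varphi\rho = \den{c'}\varphi\rho$ for every polynomial function environment $\varphi$ and every environment $\rho$.
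\end{lemma}
\begin{proof}
Only the finitely many $f$ and $x$ occurring in $c$ or $c'$ matter. Fix a bound on the degrees of these $\varphi(f)$, and list their coefficients, together with these $\rho(x)$, as a vector $z \in \R^M$. By (\ref{jet}) and induction on canonical forms, $\den{c}\varphi\rho$ and $\den{c'}\varphi\rho$ are polynomial functions of $z$. By hypothesis they agree on $\N^M$. As $\N$ is infinite, they agree on $\R^M$.
\end{proof}

\begin{theorem}[Natural number completeness] \label{complete} Let the constants range over any subring $K$ of $\R$. Then, for all expressions $e$ and $e'$,
\[ \models_{\N} e = e' \;\implies\; {} \vdash e = e' \]
\end{theorem}
\begin{proof}
We may replace $K$ by the countable subring generated by the constants of $e$ and $e'$: the hypothesis is unaffected, and a proof in the smaller theory is also one in the larger. By Lemma~\ref{canon} there are canonical forms with $\vdash e = c$ and $\vdash e' = c'$, and by soundness $\models_{\N} c = c'$. Take $I$ as in Lemma~\ref{readback}, and then $\varphi$ and $\rho$ as in Lemma~\ref{interp}. By Lemma~\ref{dense},
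\[ I(c) = \den{c}\varphi\rho = \den{c'}\varphi\rho = I(c') \]
So $\vdash c = c'$, and therefore $\vdash e = e'$.
\end{proof}

The simultaneous separation theorem of~\cite{Plo20} follows in the same way. Suppose that no two of the canonical forms $c_1,\ldots,c_k$ are provably equal, and again pass to a countable ring of constants. The interpretation of Lemma~\ref{readback} gives the canonical form $\prod_{i<j}(c_i - c_j)$ a non-zero value. By Lemmas~\ref{interp} and~\ref{dense}, applied to this form and $0$, so does some interpretation by natural numbers and natural number polynomials, and that interpretation gives the $c_i$ distinct values.

Plotkin goes on to deduce from completeness that the theory with real or rational constants has no consistent proper extension, and that the one with rational constants is decidable. Those deductions can be made from Theorem~\ref{complete} without change. His analysis of canonical forms also gives a direct recursive decision procedure, which our argument does not supply.

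\end{document}
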